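\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\Spt}{Supp}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theor}[lemma]{Theorem}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\numberwithin{equation}{section}

\title{On a duality proof of the criterion for $C^1$-approximability
by solutions of second order elliptic equations on plane compact sets.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small The Paramonov--Tolsa capacitary criterion for $C^1$-approximability by
solutions of a homogeneous second order elliptic equation with constant complex
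coefficients is given a short self-contained proof. The constructive approximation
scheme is replaced by an elementary weighted inequality on the line, applied to the
potential of an annihilating measure. The comparability of the corresponding
capacities with the analytic and $C$-analytic capacities is also deduced, by a
shorter route, from the description of the latter in terms of curvature.

\bigskip
Bibliography: 21 titles.

\bigskip\noindent
{\bf Key words:} elliptic operator; $C^1$-approximation; annihilating measure;
Landau inequality; $L$-oscillation; $C$-analytic capacity.}

\section{Introduction.}

An account of $C^m$-approximation by solutions of elliptic equations can be found in
\cite{MPF}. Throughout, $L(x)=\sum_{i,j=1}^2c_{ij}x_ix_j$ is a quadratic form with
complex coefficients, $c_{12}=c_{21}$, which has no zeros in $\R^2\setminus\{0\}$, and
$$
\cL=\sum_{i,j=1}^2c_{ij}\pa_i\pa_j\,,\qquad \pa_i=\pa/\pa x_i\,.
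$$
Solutions of $\cL u=0$ in an open set are called $\cL$-{\it analytic} there.

We write $\|g\|_E$ for the uniform norm on $E$, omitting $E$ when $E=\R^2$, and
$\omega(g,r)$ for the modulus of continuity. For a measure, $\|\nu\|$ is the total
variation. The discs $B(a,r)$ are open, and the subscript in $C_0^m$ indicates compact
support. The letter $A$ stands for varying positive constants depending only on $\cL$.

Let $BC^1$ be the space of complex functions $f\in C^1(\R^2)$ for which the norm
$\max\{\|f\|,\|\nabla f\|\}$ is finite. Given a nonempty compact set $X$, let
$\cA^1_\cL(X)$ be the closure in $BC^1$ of the subspace of functions that are
$\cL$-analytic near $X$. The question is:

\smallskip
{\it Which functions belong to $\cA^1_\cL(X)$?}
\smallskip

\noindent
Multiplication by a cut-off equal to $1$ near $X$ reduces it to $f\in C^1_0(\R^2)$.

The answer involves a capacity. Let $\Phi$ be the standard fundamental solution of
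$\cL$. Call a distribution $T$ {\it admissible} for a bounded set $E$ if
$\Spt T\subset E$, $\Phi*T\in C^1(\R^2)$ and $\|\nabla\Phi*T\|\le1$, and put
$$
\alpha_1(E)=\sup\{|\langle T,1\rangle|:\ T\text{ is admissible for }E\}.
$$
Allowing $\Phi*T$ to be merely Lipschitz gives the capacity $\gamma_1(E)$. The analytic
capacity $\gamma(E)$ is the supremum of $|\langle T,1\rangle|$ over all $T$ with
$\Spt T\subset E$ and $\|(1/z)*T\|_{L^\infty}\le1$. For the $C$-analytic capacity
$\alpha(E)$ one asks in addition that $(1/z)*T$ be continuous.

We give new proofs of the two main results of Paramonov and Tolsa \cite{PT}. One of them
identifies the capacities.

\begin{theor}\label{th-cap}
Every bounded set $E\subset\R^2$ satisfies
$$
A^{-1}\alpha(E)\le\alpha_1(E)\le A\alpha(E),\qquad
A^{-1}\gamma(E)\le\gamma_1(E)\le A\gamma(E).
$$
\end{theor}

The other is the approximation criterion itself. It uses the $L$-{\it oscillation}
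\cite{P18} of $f$ on $B=B(a,r)$, in which $\ell$ denotes arc length:
$$
\cO^L_B(f)=\frac1{2\pi r^3}\int_{\pa B}f(x)L(x-a)\,d\ell_x
-\frac{c_{11}+c_{22}}{2\pi r^2}\int_Bf(x)\,dx .
$$

\begin{theor}\label{th-main}
Let $X\subset\R^2$ be compact and $f\in C^1_0(\R^2)$. Then each of the following
assertions implies the other two:

(a) $f\in\cA^1_\cL(X)$;

(b) for some $k\ge1$ and some function $\omega$ with $\omega(0+)=0$,
$$
|\cO^L_{B(a,r)}(f)|\le\omega(r)\,\alpha_1(B(a,kr)\setminus X),\qquad a\in\R^2,\ r>0;
$$

(c) the same inequality is valid with $k=1$ and $\omega(r)=A\omega(\nabla f,r)$.
\end{theor}

The hard implication is $(b)\Rightarrow(a)$. In \cite{PT} it is obtained by Vitushkin's
scheme \cite{Vi} as refined by Paramonov \cite{P90,P95} (for higher dimensions see
\cite{P21}). One splits $f$ into localized pieces, estimates their Laurent coefficients,
arranges the pieces in chains and groups, matches three coefficients on each complete
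group, and sums the errors over several classes of groups.

None of these steps is needed below. We take a measure annihilating the gradients of the
approximating functions and let $u$ be its mollified potential. At scale $1$, the
definition of capacity gives
$$
w|u|\le C\,w|\nabla u|+\text{an integrable error},\qquad
w(a)=\alpha_1(B(a,k)\setminus X).
$$
After integration, a calculus inequality valid for {\it every} bounded weight
(Lemma \ref{landau}) absorbs the gradient term, and the criterion follows. Potentials of
annihilating measures are a classical tool; see, for example, Carleson's proof of
Mergelyan's theorem \cite{Ca}. The cutting of a line into pieces of equal weight in
Lemma \ref{landau} was suggested by the chains of \cite{P95,PT}.

The proof of Theorem \ref{th-main} quotes nothing beyond textbook facts. That of Theorem
\ref{th-cap} rests, as in \cite{PT}, on Tolsa's deep description of $\gamma$ and $\alpha$
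by curvature and on non-doubling Calder\'on--Zygmund theory; these results are stated in
Section \ref{prelim}. It dispenses with the other tools used there: the theorem on
general odd kernels from \cite{Todd}, two lemmas from \cite{RT}, and the iterative
construction of a continuous potential.

The paper is arranged as follows.

Section 2 contains three elementary lemmas.

Section 3 proves Theorem \ref{th-gen}, of which Theorem \ref{th-main} is a special case.

Section 4, which is independent of Section 3, proves Theorem \ref{th-cap}.

\section{Background.}

Until Section 4 we only need to know that $\Phi$ is smooth off the origin and that its
distributional gradient is a function homogeneous of degree $-1$
\cite[Theorem 7.1.20]{Ho}. In particular,
\begin{equation}\label{phi}
|\nabla^m\Phi(x)|\le A|x|^{-m},\qquad 1\le m\le4 .
\end{equation}
For $f\in C^1(\R^2)$ the distribution $\cL f$ acts on compactly supported Lipschitz
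functions by
\begin{equation}\label{pair}
\langle\cL f,\f\rangle=-\sum_{i,j}c_{ij}\int\pa_if\,\pa_j\f\,dx .
\end{equation}
We have
\begin{equation}\label{hom}
\alpha_1(tE)=t\,\alpha_1(E)\quad(t>0),\qquad \alpha_1(B(a,r))\le Ar .
\end{equation}
The equality comes from the homogeneity of $\nabla\Phi$. For the inequality, apply
\eqref{pair} to $f=\Phi*T$ and a cut-off $\f\in C_0^\infty(B(a,2r))$ with $\f=1$ on
$B(a,r)$ and $\|\nabla\f\|\le2/r$.

For a function $\psi$ we put $\psi_r(x)=r^{-2}\psi(x/r)$ and $\psi_r^a(x)=\psi_r(x-a)$.
The first two lemmas are known (see \cite{P18} and \cite{Vi,PT}); we include their
proofs.

\begin{lemma}\label{osc}
Let $\psi(x)=\frac2\pi\max\{1-|x|^2,0\}$, so that $\int\psi\,dx=1$. Then
$\langle\cL f,\psi_r^a\rangle=8r^{-2}\cO^L_{B(a,r)}(f)$ for all $f\in C^1(\R^2)$.
\end{lemma}

\begin{proof}
By \eqref{pair}, the left side is
$\frac4{\pi r^4}\sum c_{ij}\int_{B(a,r)}(x_j-a_j)\,\pa_if\,dx$. Apply the divergence
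theorem.
\end{proof}

\begin{lemma}\label{loc}
Let $f\in C^1(\R^2)$ have bounded gradient, and let $\f$ be a Lipschitz function
vanishing outside $B=B(a,r)$. Then
$$
|\langle\cL f,\f\rangle|\le
Ar\,\|\nabla\f\|\,\omega(\nabla f,r)\,\alpha_1(B\cap\Spt\cL f).
$$
\end{lemma}

\begin{proof}
Shrinking the support of $\f$ by a dilation and mollifying, we approximate $\nabla\f$
in $L^1$; so we may assume $\f\in C_0^\infty(B)$. Subtracting a linear function from $f$,
we may assume $\|\nabla f\|_B\le\omega(\nabla f,r)$. The Leibniz rule gives, in
distributions,
$$
\pa_m(\f\cL f)=\cL(\f\,\pa_mf)+\sum_{i,j}c_{ij}
\big[\pa_i(\pa_m\f\,\pa_jf-\pa_j\f\,\pa_mf)-\pa_m(\pa_i\f\,\pa_jf)\big].
$$
Convolve this with $\Phi$ and set $V=\Phi*(\f\cL f)$. We find that $\pa_mV$ is
$\f\,\pa_mf$ plus a fixed linear combination of the continuous functions
$\pa_l\Phi*(\pa_i\f\,\pa_jf)$. Since $\|\f\|\le r\|\nabla\f\|$ and
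$\int_B|x-y|^{-1}dy\le2\pi r$, it follows that $V\in C^1(\R^2)$ and
$\|\nabla V\|\le Ar\|\nabla\f\|\,\omega(\nabla f,r)$. Now apply the definition of
$\alpha_1$ to $\f\cL f$, which is supported in $B\cap\Spt\cL f$.
\end{proof}

The third lemma is the key to the proof. For $w\equiv1$ it is the classical
Landau--Kolmogorov inequality in $L^1$.

\begin{lemma}\label{landau}
Let $w:\R^2\to[0,1]$ be a Borel function and let $u\in C_0^2(\R^2)$ be complex valued.
Then for every $q>0$
$$
\int w|\nabla u|\,dx\le\frac{32}q\int w|u|\,dx
+q\int\big(|\pa_1^2u|+|\pa_2^2u|\big)\,dx .
$$
\end{lemma}

\begin{proof}
By Fubini's theorem in each coordinate direction, it suffices to show on the line that
\begin{equation}\label{line}
\int_Iw|u'|\le\frac{16}q\int_Iw|u|+q\int_I|u''|
\end{equation}
for $I=\R$. Cut a segment containing $\Spt u$ into finitely many consecutive intervals
$I$ with $\int_Iw=q$, except that $\int_Iw\le q$ for the last one. We check \eqref{line}
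on each of them. Put $m=\int_I|u''|$.

On the last interval $u'$ vanishes at the right endpoint. Hence $|u'|\le m$ there, and
\eqref{line} follows.

On any other interval, for all $x,s,t\in I$ we have
$|u(s)-u(t)-u'(x)(s-t)|\le m|s-t|$, and therefore
$$
\big(|u'(x)|-m\big)\,|s-t|\le|u(s)|+|u(t)| .
$$
Integrate this over $I\times I$ against $w(s)w(t)\,ds\,dt$. As $w\le1$, for each $s$ the
points $t\in I$ with $|t-s|\ge q/4$ carry weight at least $q/2$. Thus the integral of
$|s-t|$ is at least $q^3/8$, while that of the right side equals $2q\int_Iw|u|$.
Consequently
$$
|u'(x)|\le m+16q^{-2}\int_Iw|u|,\qquad x\in I .
$$
Integration against $w(x)\,dx$ gives \eqref{line}.
\end{proof}

\section{Proof of Theorem \ref{th-main}.}

As in \cite{PT}, the particular averaging kernel plays no role. Fix any Lipschitz
function $\psi$ which vanishes outside $B(0,1)$ and has $\int\psi\,dx=1$. By Lemma
\ref{osc}, the following statement contains Theorem \ref{th-main}.

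\begin{theor}\label{th-gen}
Let $X\subset\R^2$ be compact and $f\in C_0^1(\R^2)$. Then each of the following
assertions implies the other two:

(a) $f\in\cA^1_\cL(X)$;

(b) for some $k\ge1$ and some function $\omega$ with $\omega(0+)=0$,
\begin{equation}\label{hyp}
|\langle\cL f,\psi_r^a\rangle|\le\omega(r)\,r^{-2}\alpha_1(B(a,kr)\setminus X),
\qquad a\in\R^2,\ r>0;
\end{equation}

(c) \eqref{hyp} is valid with $k=1$ and $\omega(r)=A\|\nabla\psi\|\,\omega(\nabla f,r)$.
\end{theor}

{\it Proof of $(a)\Rightarrow(c)\Rightarrow(b)$.} For a function in $BC^1$ that is
$\cL$-analytic near $X$, the inequality in (c) is Lemma \ref{loc} with $\f=\psi_r^a$.
Both of its sides depend continuously on $f\in BC^1$, so (a) implies (c). Since
$\nabla f$ is uniformly continuous, (c) implies (b).

\medskip
{\it Proof of $(b)\Rightarrow(a)$.} Let $\mathcal H$ be the space of all
$h\in C^1(\R^2)$, bounded or not, that are $\cL$-analytic near $X$. Take
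$\chi\in C_0^\infty(\R^2)$ equal to $1$ near $X\cup\Spt f$, and a closed disc
$D\supset\Spt\chi$. It is enough to find $h_n\in\mathcal H$ with
$\nabla h_n\to\nabla f$ uniformly on $D$. Indeed, after adding constants we also have
$h_n\to f$ uniformly on $D$, and then $\chi h_n\to f$ in $BC^1$.

So let $\nu$ be a $\Cbb^2$-valued measure on $D$ with $\|\nu\|\le1$ and
\begin{equation}\label{ann}
\int\nabla h\cdot d\nu=0\qquad\text{for all }h\in\mathcal H .
\end{equation}
By the Hahn--Banach and Riesz theorems, we only have to show that
$\int\nabla f\cdot d\nu=0$.

Fix once and for all an even nonnegative $\rho\in C_0^\infty(B(0,1))$ with integral $1$,
and define
$$
u_r(a)=\int\nabla(\rho_r*\Phi)(x-a)\cdot d\nu(x).
$$
If $\operatorname{dist}(a,X)>r$, then $(\rho_r*\Phi)(\cdot-a)\in\mathcal H$ and so
$u_r(a)=0$. Thus $u_r\in C_0^\infty(\R^2)$. For every compactly supported distribution
$T$,
\begin{equation}\label{dual}
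\langle T,u_r\rangle=\int\nabla(\rho_r*\Phi*T)\cdot d\nu .
\end{equation}
In this section $C$ denotes constants depending only on $\cL$ and $k$.

\begin{lemma}\label{main}
For all $r>0$,
$$
\int\alpha_1(B(a,kr)\setminus X)\,|u_r(a)|\,da\le Cr^2 .
$$
\end{lemma}

\begin{proof}
Replacing $X$ and $\nu$ by their images under $x\mapsto x/r$ preserves \eqref{ann}, and
the new function $u_1(a)$ equals the old $ru_r(ra)$. By \eqref{hom} we may therefore
assume $r=1$. Put
$$
u=u_1,\qquad w(a)=\alpha_1(B(a,k)\setminus X),\qquad
P(a)=\int\frac{d|\nu|(x)}{(1+|x-a|)^3}\,.
$$
Then $w\le C$ and $\int P\,da\le\pi$. The function $w$ is lower semicontinuous, because
a compact subset of $B(a,k)$ stays in this disc when $a$ is moved slightly. By
\eqref{phi} we have $|\nabla^3(\rho*\Phi)(x)|\le A(1+|x|)^{-3}$, whence
\begin{equation}\label{hess}
\|\nabla^2u\|_{B(a,2k)}\le CP(a).
\end{equation}
We claim that
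\begin{equation}\label{point}
w(a)|u(a)|\le Cw(a)|\nabla u(a)|+CP(a),\qquad a\in\R^2 .
\end{equation}

Fix $a$. Choose $T$ admissible for $B(a,k)\setminus X$ with
$w(a)/2\le|\langle T,1\rangle|\le w(a)$, and let $h=\Phi*T\in\mathcal H$. For any $g$
smooth near $\overline{B(a,2k)}$ we have
\begin{equation}\label{mom}
|\langle T,g\rangle-g(a)\langle T,1\rangle|\le Cw(a)\,\|\nabla g\|_{B(a,2k)} .
\end{equation}
This is Lemma \ref{loc} for $h$ and the disc $B(a,2k)$, with $\f$ the product of
$g-g(a)$ and a standard cut-off equal to $1$ on $B(a,k)$.

We use \eqref{mom} twice. First take for $g$ the components of $\nabla^3\Phi(x-\cdot)$.
By \eqref{phi} this gives $|\nabla^3h(x)|\le C|x-a|^{-3}$ when $|x-a|\ge3k$. Hence
$$
|\rho*\nabla h(x)-\nabla h(x)|\le C(1+|x-a|)^{-3},\qquad x\in\R^2 .
$$
Indeed, for $|x-a|\ge4k$ this follows from Taylor's formula, whose linear term drops out
because $\rho$ is even; for the other $x$ it follows from $\|\nabla h\|\le1$. Now
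\eqref{dual} and \eqref{ann} yield
$$
|\langle T,u\rangle|=\Big|\int(\rho*\nabla h-\nabla h)\cdot d\nu\Big|\le CP(a).
$$
Next take $g=u$ in \eqref{mom}. With \eqref{hess} we obtain
$$
\tfrac12w(a)|u(a)|\le|\langle T,u\rangle|+Cw(a)\big(|\nabla u(a)|+CP(a)\big),
$$
which proves \eqref{point}.

Integrate \eqref{point} and apply Lemma \ref{landau} with the weight $w/C$. Since
$\int|\nabla^2u|\le C$ by \eqref{hess}, the result is
$$
\int w|u|\,da\le\frac Cq\int w|u|\,da+C(q+1)
$$
with $C$ independent of $q$. The integral is finite, as $u\in C_0^\infty(\R^2)$. Taking
$q=2C$ proves the lemma.
\end{proof}

To finish, put $f_r(a)=\int f\psi_r^a\,dx$. This function has compact support, so
$f_r=\Phi*\cL f_r$. Moreover $\cL f_r(a)=\langle\cL f,\psi_r^a\rangle$, as one sees by
letting one derivative fall on each factor of the convolution. By \eqref{dual},
\eqref{hyp} and Lemma \ref{main},
$$
\Big|\int\nabla(\rho_r*f_r)\cdot d\nu\Big|
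=\Big|\int\langle\cL f,\psi_r^a\rangle\,u_r(a)\,da\Big|\le C\omega(r).
$$
As $r\to0$, the gradients $\nabla(\rho_r*f_r)$ tend uniformly to $\nabla f$. Hence
$\int\nabla f\cdot d\nu=0$. Theorems \ref{th-gen} and \ref{th-main} are proved. \qed

\section{Proof of Theorem \ref{th-cap}.}

Each of the four capacities of $E$ is the supremum of its values on compact subsets, so
we assume that $E$ is compact.

\subsection{Preliminaries}\label{prelim}

Here $\mu$ is always a finite positive Borel measure with compact support. Let
$c(x,y,z)$ be the inverse circumradius of the triangle $xyz$, that is, four times its
area divided by the product of its sides ($0$ for a degenerate triangle). Following
Melnikov \cite{Me}, put
$$
c_\mu^2(x)=\iint c(x,y,z)^2\,d\mu(y)\,d\mu(z),\qquad c^2(\mu)=\int c_\mu^2\,d\mu .
$$
We write $\mu\in\cM(\eta)$ if $\mu(B(x,r))\le\eta r$ for all discs and
$c_\mu^2\le\eta^2$ holds $\mu$-a.e.; equivalently, $\mu/\eta\in\cM(1)$. For a kernel $H$
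let $N_\mu(H)$ be the supremum over $\e>0$ of the norms in $L^2(\mu)$ of the operators
$g\mapsto(H\mathbf 1_{\{|x|>\e\}})*(g\mu)$.

We use three published theorems. All constants in them are absolute.

\begin{known}[Tolsa \cite{Tgam,Talp}]\label{thA}
The capacity $\gamma(E)$ is comparable to the supremum of $\|\mu\|$ over the measures
supported on $E$ such that $\mu(B(x,r))\le r$ for all discs and $c^2(\mu)\le\|\mu\|$.
The same is true of $\alpha(E)$ if one also requires $\mu(B(x,r))/r\to0$ as $r\to0$ for
all $x\in\Spt\mu$.
\end{known}

\begin{known}[\cite{MV,NTV1,Tduke}]\label{thB}
If $\mu(B(x,r))\le r$ for all discs and $c^2(\mu|_F)\le\mu(F)$ for all Borel sets $F$,
in particular if $\mu\in\cM(1)$, then $N_\mu(1/z)\le A$.
\end{known}

\begin{known}[\cite{NTV2}; see also Chapter 2 of \cite{Tbook}]\label{thC}
Let $\mu(B(x,r))\le r$ for all discs, and let $H\in C^1(\R^2\setminus\{0\})$ satisfy
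$|H(x)|\le|x|^{-1}$, $|\nabla H(x)|\le|x|^{-2}$ and $N_\mu(H)\le1$. Then
$\mu\{|(H\mathbf 1_{\{|x|>\e\}})*\nu|>t\}\le A\|\nu\|/t$ for all finite complex measures
$\nu$ and all $\e,t>0$.
\end{known}

We reduce the kernel $K=\nabla\Phi$ to the Cauchy kernel. Write $\cL=c_{11}D_1D_2$ with
$D_s=\pa_1-\lambda_s\pa_2$; by ellipticity $\lambda_1,\lambda_2\notin\R$. For
$\lambda\notin\R$ the map $\zeta_\lambda(x)=\lambda x_1+x_2$ is a real linear isomorphism
of $\R^2$ onto $\Cbb$. It changes distances and areas, and hence $c(x,y,z)$, by factors
bounded above and below, locally uniformly in $\lambda$. In the coordinate
$\zeta_{\lambda_s}$ the operator $D_s$ is a nonzero multiple of $\pa/\pa\bar\zeta$. Since
$\cL\Phi=\delta_0$ and $K(\infty)=0$, Liouville's theorem gives
\begin{equation}\label{cauchy}
D_2\Phi=b_1/\zeta_{\lambda_1},\qquad D_1\Phi=b_2/\zeta_{\lambda_2},\qquad b_1b_2\ne0 .
\end{equation}
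It follows that there is a finite $\Cbb^2$-valued measure $\sigma$, with compact support
in $\Cbb\setminus\R$, such that
\begin{equation}\label{aver}
K(x)=\int\frac{d\sigma(\lambda)}{\zeta_\lambda(x)}\,,\qquad x\ne0 .
\end{equation}
If $\lambda_1\ne\lambda_2$, just solve \eqref{cauchy} for $\nabla\Phi$. If
$\lambda_1=\lambda_2$, then $\Phi-b_1x_1/\zeta_{\lambda_1}$ is annihilated by $D_1$ and
its gradient vanishes at infinity, so it is constant. Thus $K$ is a linear combination of
$1/\zeta_{\lambda_1}$ and
$$
\frac{x_1}{\zeta_{\lambda_1}(x)^2}
=-\frac1{2\pi i}\int_{|\lambda-\lambda_1|=|\operatorname{Im}\lambda_1|/2}
\frac{d\lambda}{(\lambda-\lambda_1)^2\,\zeta_\lambda(x)}\,.
$$
(This use of Cauchy's formula in a parameter is familiar from the theory of
commutators.)

Set $K_\e(x)=K(x)\min\{1,|x|^2/\e^2\}$. This kernel is odd and continuous, vanishes at
infinity, and satisfies $\|K-K_\e\|_{L^1(\R^2)}\le A\e$. From now on $\nu$ is any finite
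$\Cbb^2$-valued measure, and $H*\nu(x)=\int H(x-y)\cdot d\nu(y)$ for $\Cbb^2$-valued $H$.

\begin{lemma}\label{weak}
If $\mu\in\cM(\eta)$, then $\mu\{|K_\e*\nu|>t\}\le A\eta\|\nu\|/t$ for all $\nu$ and all
$\e,t>0$.
\end{lemma}

\begin{proof}
We may assume $\eta=1$. A kernel bounded by $A/\e$ and supported in $\{|x|\le A\e\}$ acts
boundedly in $L^2(\mu)$ by Schur's test, and from measures to $L^1(\mu)$ by Fubini's
theorem, uniformly in $\e$. This lets us pass between the different truncations below.

For $\lambda\in\Spt\sigma$ the image of $\mu$ under $\zeta_\lambda$ lies in $\cM(A)$.
Apply Theorem \ref{thB} to this image and replace the truncation $|\zeta_\lambda(x)|>\e$
by $|x|>\e$. We get $N_\mu(1/\zeta_\lambda)\le A$, and so $N_\mu(K)\le A$ by
\eqref{aver}. Now apply Theorem \ref{thC} to the components of $K/A$ and replace
$K\mathbf 1_{\{|x|>\e\}}$ by $K_\e$.
\end{proof}

The next lemma is the separation argument of Davie and {\O}ksendal \cite{DO} (see also
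\cite{MP}). We run it for a whole sequence of kernels, which will give a continuous
potential in one step.

\begin{lemma}\label{sep}
Let $\mu\ne0$ and $M>0$. Let $H_0,H_1,\dots$ be odd continuous $\Cbb^2$-valued kernels
vanishing at infinity, with
\begin{equation}\label{weakn}
\mu\{|H_n*\nu|>t\}\le4^{-n}M\|\nu\|/t\qquad\text{for all }n,\ \nu\text{ and }t>0 .
\end{equation}
Then there is a function $g$ such that $0\le g\le1$, $\int g\,d\mu\ge\|\mu\|/2$ and
$\|H_n*(g\mu)\|\le M_n:=2^{3-n}M$ for all $n$.
\end{lemma}

\begin{proof}
The first two conditions define a convex weakly compact set $G\subset L^2(\mu)$, and each
of the others defines a weakly closed set. So it suffices to satisfy them for $n\le N$,
with $N$ arbitrary. Suppose this is impossible. Then the convex set of the tuples
$(H_n*(g\mu))_{n\le N}$, $g\in G$, misses the unit ball of the norm
$\max_n\|y_n\|/M_n$ on tuples of continuous functions vanishing at infinity. Separating
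the two sets, we find measures $\nu_n$ with $\sum_{n\le N}M_n\|\nu_n\|=1$ and
$$
1\le\Big|\sum_{n\le N}\int H_n*(g\mu)\cdot d\nu_n\Big|
\le\int g\sum_{n\le N}|H_n*\nu_n|\,d\mu\qquad\text{for all }g\in G .
$$
Let $g$ be the indicator of the set where $|H_n*\nu_n|\le M_n\|\nu_n\|/(2\|\mu\|)$ for
all $n\le N$. By \eqref{weakn} its complement has measure at most
$\sum_n2^{-n-2}\|\mu\|\le\|\mu\|/2$, so $g\in G$. But for this $g$ the last integral is
at most $1/2$, a contradiction.
\end{proof}

\subsection{Proof of $\gamma_1\le A\gamma$ and $\alpha_1\le A\alpha$}

This short step is the same as in \cite{PT}. Let $T$ compete in the definition of
$\gamma_1(E)$ and put $\zeta=\zeta_{\lambda_1}$. By \eqref{cauchy}, the Cauchy transform
of the image of $T$ under $\zeta$ is $b_1^{-1}(D_2\Phi*T)\circ\zeta^{-1}$. It is bounded
by $A$, and it is continuous if $\Phi*T\in C^1(\R^2)$. Hence
$\gamma_1(E)\le A\gamma(\zeta(E))$ and $\alpha_1(E)\le A\alpha(\zeta(E))$.

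If a measure satisfies the conditions of Theorem \ref{thA} for $\zeta(E)$, then its image
under $\zeta^{-1}$, divided by a suitable $A$, satisfies them for $E$. Therefore
$\gamma(\zeta(E))\le A\gamma(E)$ and $\alpha(\zeta(E))\le A\alpha(E)$. \qed

\subsection{Proof of $\gamma\le A\gamma_1$}

Let $\mu_0\ne0$ be any measure as in Theorem \ref{thA} for $\gamma(E)$. By Chebyshev's
inequality the set $F=\{x\in\Spt\mu_0:c^2_{\mu_0}(x)\le4\}$ carries at least $3/4$ of its
mass, and $\mu=\mu_0|_F\in\cM(2)$. By Lemma \ref{weak} we can apply Lemma \ref{sep} with
$H_0=K_\e$ and $H_n=0$ for $n\ge1$. This gives $g_\e\in G$ with
$\|K_\e*(g_\e\mu)\|\le A$.

Along some sequence $\e\to0$ the functions $g_\e$ converge weakly to some $g\in G$, and
then $K_\e*(g_\e\mu)\to K*(g\mu)$ in distributions. So $\Phi*(g\mu)$ is Lipschitz with
gradient bounded by $A$. Hence $\|\mu_0\|\le4\int g\,d\mu\le A\gamma_1(E)$, and Theorem
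\ref{thA} completes the proof. \qed

\subsection{Proof of $\alpha\le A\alpha_1$}

Now let $\mu_0\ne0$ be as in Theorem \ref{thA} for $\alpha(E)$, and define $F$ as above.
As in \cite{Talp}, we first make the density and the curvature uniformly small at small
scales. For $x\in F$ the quantity
$$
d_s(x)=\sup_{r\le s}\frac{\mu_0(B(x,r))}r+
\Big(\iint_{B(x,s)\times B(x,s)}c(x,y,z)^2\,d\mu_0(y)\,d\mu_0(z)\Big)^{1/2}
$$
decreases to $0$ with $s$, by the density condition and dominated convergence. Egorov's
theorem provides a Borel set $F'\subset F$ with $\mu_0(F')\ge\|\mu_0\|/2$ and numbers
$\e_n\downarrow0$ such that $d_{2\e_n}\le4^{-n}$ on $F'$ for $n\ge1$. Put
$$
\mu=\mu_0|_{F'},\qquad H_0=K_{\e_1},\qquad H_n=K_{\e_{n+1}}-K_{\e_n}\quad(n\ge1).
$$

Let us verify \eqref{weakn} with $M=A$. For $n=0$ this is Lemma \ref{weak}. For $n\ge1$
tile the plane by a grid of half-open squares $Q$ of side $\e_n$. Then
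$\mu|_Q\in\cM(2\cdot4^{-n})$: indeed, if $x\in F'\cap Q$, then $Q\subset B(x,2\e_n)$, and
any disc of radius $r$ containing $x$ lies in $B(x,2r)$. The kernel $H_n$ vanishes
outside $B(0,\e_n)$, so on $Q$ we have $H_n*\nu=H_n*(\nu|_{3Q})$, where $3Q$ is the union
of $Q$ and its eight neighbours. Lemma \ref{weak}, applied to both terms of $H_n$, gives
$$
\mu\{x\in Q:|H_n*\nu(x)|>t\}\le A\,4^{-n}|\nu|(3Q)/t .
$$
Summing over $Q$ we obtain \eqref{weakn}.

Take $g$ from Lemma \ref{sep}. The series $\sum_nH_n*(g\mu)$ converges uniformly to a
continuous function bounded by $A$. Its partial sums are the functions
$K_{\e_n}*(g\mu)$, which tend to $\nabla\Phi*(g\mu)$ in distributions. Thus
$\Phi*(g\mu)\in C^1(\R^2)$, and $g\mu/A$ is admissible for $E$. Hence
$\|\mu_0\|\le4\int g\,d\mu\le A\alpha_1(E)$. By Theorem \ref{thA} we get
$\alpha(E)\le A\alpha_1(E)$, and Theorem \ref{th-cap} is proved. \qed

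\begin{thebibliography}{99}

\bibitem{Ca} L. Carleson, Mergelyan's theorem on uniform polynomial approximation,
{\it Math. Scand.} {\bf 15} (1964), 167--175.

\bibitem{DO} A.M. Davie and B. {\O}ksendal, Analytic capacity and differentiability
properties of finely harmonic functions, {\it Acta Math.} {\bf 149} (1982), 127--152.

\bibitem{Ho} L. H\"ormander, {\it The analysis of linear partial differential operators
I}, Springer, 1983.

\bibitem{MP} P. Mattila and P.V. Paramonov, On geometric properties of harmonic
$\mathrm{Lip}_1$-capacity, {\it Pacific J. Math.} {\bf 171} (1995), 469--491.

\bibitem{MPF} M.Ya. Mazalov, P.V. Paramonov and K.Yu. Fedorovskiy, Conditions for
$C^m$-approximability of functions by solutions of elliptic equations,
{\it Russian Math. Surveys} {\bf 67}:6 (2012), 1023--1068.

\bibitem{Me} M.S. Melnikov, Analytic capacity: discrete approach and curvature of
measure, {\it Sb. Math.} {\bf 186}:6 (1995), 827--846.

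\bibitem{MV} M.S. Melnikov and J. Verdera, A geometric proof of the $L^2$ boundedness of
the Cauchy integral on Lipschitz graphs, {\it Internat. Math. Res. Notices} (1995),
no.~7, 325--331.

\bibitem{NTV1} F. Nazarov, S. Treil and A. Volberg, Cauchy integral and
Calder\'on--Zygmund operators on nonhomogeneous spaces,
{\it Internat. Math. Res. Notices} (1997), no.~15, 703--726.

\bibitem{NTV2} F. Nazarov, S. Treil and A. Volberg, Weak type estimates and Cotlar
inequalities for Calder\'on--Zygmund operators on nonhomogeneous spaces,
{\it Internat. Math. Res. Notices} (1998), no.~9, 463--487.

\bibitem{P90} P.V. Paramonov, On harmonic approximation in the $C^1$-norm,
{\it Math. USSR-Sb.} {\bf 71}:1 (1992), 183--207.

\bibitem{P95} P.V. Paramonov, Some new criteria for uniform approximability of functions
by rational fractions, {\it Sb. Math.} {\bf 186}:9 (1995), 1325--1340.

\bibitem{P18} P.V. Paramonov, Criteria for the individual $C^m$-approximability of
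functions on compact subsets of $\R^N$ by solutions of second-order homogeneous elliptic
equations, {\it Sb. Math.} {\bf 209}:6 (2018), 857--870.

\bibitem{P21} P.V. Paramonov, Criteria for $C^1$-approximability of functions on compact
sets in $\R^N$, $N\ge3$, by solutions of second-order homogeneous elliptic equations,
{\it Izv. Math.} {\bf 85}:3 (2021), 483--505.

\bibitem{PT} P.V. Paramonov and X. Tolsa, On $C^1$-approximability of functions by
solutions of second order elliptic equations on plane compact sets and $C$-analytic
capacity, {\it Anal. Math. Phys.} {\bf 9} (2019), 1133--1161; arXiv:1811.06288.

\bibitem{RT} A. Ruiz de Villa and X. Tolsa, Characterization and semiadditivity of the
$C^1$-harmonic capacity, {\it Trans. Amer. Math. Soc.} {\bf 362} (2010), 3641--3675.

\bibitem{Tduke} X. Tolsa, $L^2$-boundedness of the Cauchy integral operator for
continuous measures, {\it Duke Math. J.} {\bf 98} (1999), 269--304.

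\bibitem{Tgam} X. Tolsa, Painlev\'e's problem and the semiadditivity of analytic
capacity, {\it Acta Math.} {\bf 190} (2003), 105--149.

\bibitem{Talp} X. Tolsa, The semiadditivity of continuous analytic capacity and the inner
boundary conjecture, {\it Amer. J. Math.} {\bf 126} (2004), 523--567.

\bibitem{Todd} X. Tolsa, $L^2$ boundedness of the Cauchy transform implies $L^2$
boundedness of all Calder\'on--Zygmund operators associated to odd kernels,
{\it Publ. Mat.} {\bf 48} (2004), 445--479.

\bibitem{Tbook} X. Tolsa, {\it Analytic capacity, the Cauchy transform, and
non-homogeneous Calder\'on--Zygmund theory}, Birkh\"auser, 2014.

\bibitem{Vi} A.G. Vitushkin, The analytic capacity of sets in problems of approximation
theory, {\it Russian Math. Surveys} {\bf 22}:6 (1967), 139--200.

\end{thebibliography}

\end{document}
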